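\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathfrak d}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathbb T_*}

\title{Global Strong Solutions and a Compact Attractor for Two-Dimensional Compressible Rayleigh--B\'enard Convection with Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
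\maketitle

\begin{abstract}
We study a viscous, heat-conducting gas under gravity in a planar periodic layer, between stress-free plates kept at prescribed temperatures. The shear viscosity is constant, the bulk viscosity is $\rho^\beta$ with $\beta>1$, the heat conductivity grows like $\theta^\alpha$ with $\alpha>1$, and the pressure is $\rho\theta+a\rho^\gamma$ with $a\ge0$. We prove that strong solutions with arbitrarily large data are global. If $a>0$ and $\gamma\ge\beta$, then the density, the velocity, the temperature and its reciprocal are eventually bounded by a constant that depends on the initial data only through the mass and the horizontal momentum. Moreover, all solutions approach a compact attractor in a strong topology. Neither gravity nor the temperature difference is assumed small. The proof localizes in time the corrected-acceleration method that Lei and Song developed for thermally insulated flows.
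\end{abstract}

\section{Introduction and main results}

We are concerned with a layer of gas that is subject to gravity and exchanges heat with two horizontal plates. In the channel $\Omega=(\mathbb R/\ell\mathbb Z)\times(0,1)$, its density $\rho$, velocity $u=(u_1,u_2)$ and absolute temperature $\theta$ satisfy the Navier--Stokes--Fourier system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na P=\div\mathbb S-g\rho e_2,\\
c_v\bigl[(\rho\theta)_t+\div(\rho\theta u)\bigr]-\Delta K(\theta)=Q-\rho\theta\div u .
\end{cases}
\end{equation}
Here $g\ge0$ and $c_v>0$ are constants, $D(u)$ is the symmetric part of $\na u$, and
\[
\mathbb S=2\mu D(u)+\lambda\div u\,\mathbb I_2,\qquad Q=\mathbb S:\na u,\qquad K(\theta)=\int_0^\theta\kappa(s)\,ds .
\]
The constitutive laws are
\begin{equation}\label{laws}
\mu=\text{const}>0,\qquad \lambda=\rho^\beta,\qquad \kappa=\kappa_0(1+\theta^\alpha),\qquad P=\rho\theta+a\rho^\gamma,
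\end{equation}
with $\alpha,\beta,\gamma>1$, $\kappa_0>0$ and $a\ge0$. The choice $a=0$ gives the ideal polytropic gas. For $a>0$, the term $a\rho^\gamma$ is the elastic pressure familiar from the theory of weak solutions \cite{Fe}. The plates are impermeable and stress-free, and their temperature is given:
\begin{equation}\label{bc}
u_2=0,\quad \p_2u_1=0,\quad \theta=\theta_B\quad\text{on }\p\Omega,\qquad (\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0).
\end{equation}
The function $\theta_B\in C^3(\p\Omega)$ is positive and independent of time. In the classical Rayleigh--B\'enard problem it is constant on each plate and larger on the lower one.

In the Boussinesq approximation, planar convection is globally regular and has a compact attractor at every Rayleigh number, by a theorem of Foias, Manley and Temam \cite{FMT}. Much less is known for compressible fluids. Valli and Zaj\k{a}czkowski \cite{VZ} obtained strong solutions with prescribed boundary temperature for short times or small data, and Nishida, Padula and Teramoto \cite{NPT} studied the onset of convection. For large data, Chaudhuri and Feireisl \cite{CF} constructed weak solutions. Feireisl and \'Swierczewska-Gwiazda \cite{FS} proved that weak solutions of the Rayleigh--B\'enard problem have an absorbing set in the energy space and a trajectory attractor, following the barotropic theory of Feireisl and Petzeltov\'a \cite{FP1,FP2}. These solutions are not known to be unique, regular or bounded. Basari\'c, Feireisl and Mizerov\'a \cite{BFM} showed that strong solutions persist as long as they stay bounded. In one dimension, Hoff and Ziane \cite{HZ} constructed an attractor for forced compressible flow.

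Large-data regularity in the plane goes back to Vaigant and Kazhikhov \cite{VK}, who treated barotropic flows with $\lambda=\rho^\beta$ and $\beta>3$. Huang and Li \cite{HL} reached $\beta>4/3$. Fan, Jiang, Li and L\"u \cite{FJLL} recently covered all $\beta>1$, and the case $\beta=1$ was settled in \cite{FHL,LLY}. The work closest to ours is that of Lei and Song \cite{LS1,LS2}. They proved global regularity for the heat-conducting ideal gas on the torus, in the plane and in thermally insulated domains, together with convergence to equilibrium.

The systems in \cite{LS1,LS2} receive no energy from outside. Their energy does not increase and their entropy production is integrable over $(0,\infty)$, and the time-uniform estimates rest on these two facts. Both fail in convection, where the dissipation need not decay at all. To our knowledge, neither global regularity nor an eventual pointwise bound has been proved for multidimensional compressible convection with general large data. We prove both for \eqref{ns}--\eqref{bc}, and obtain a compressible counterpart of the attractor of \cite{FMT}.

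We use the following notation. The symbol $\int$ means integration over $\Omega$, a bar denotes the mean over $\Omega$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We write $\dot f=D_tf=f_t+u\cdot\na f$, $\na^\perp=(\p_2,-\p_1)$, $\curl v=\p_2v_1-\p_1v_2$, and
\[
\sigma\triangleq\div u,\qquad \omega\triangleq\curl u,\qquad h\triangleq2\mu+\lambda,\qquad G\triangleq h\sigma-P .
\]
Fix $q\in(2,\infty)$. The initial data are assumed to satisfy the boundary conditions in \eqref{bc}, with $\rho_0,\theta_0>0$ and
\begin{equation}\label{data}
\|\rho_0\|_{W^{1,q}}+\|u_0\|_{H^2}+\|\theta_0\|_{H^2}+\|1/\rho_0\|_\infty+\|1/\theta_0\|_\infty\le\M
\end{equation}
for some $\M<\infty$. The mass $M_0=\int\rho$ and the horizontal momentum $M_1=\int\rho u_1$ are conserved, and we fix their values. A constant is called \emph{universal} if it depends only on $M_0$, $M_1$, $\ell$, $\theta_B$ and the parameters in \eqref{ns}--\eqref{laws}.

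\begin{definition}
A strong solution on $[0,T]$ is a triple $(\rho,u,\theta)$, with $\rho,\theta>0$ on $\overline\Omega\times[0,T]$, which satisfies \eqref{ns} almost everywhere, satisfies \eqref{bc}, and has the regularity
\begin{equation}\label{class}
\begin{gathered}
\rho\in C([0,T];W^{1,q}),\qquad u,\theta\in C([0,T];H^2)\cap L^2(0,T;W^{2,q}),\\
u_t,\theta_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{gathered}
\end{equation}
\end{definition}

The first theorem gives global regularity. It includes the ideal gas.

\begin{theorem}\label{th1}
Assume \eqref{laws} and \eqref{data}. Then \eqref{ns}--\eqref{bc} has a unique strong solution on $[0,T]$ for every $T<\infty$.
\end{theorem}

For the long-time dynamics we require in addition
\begin{equation}\label{D}\tag{D}
a>0,\qquad \gamma\ge\beta .
\end{equation}

\begin{theorem}\label{th2}
Assume \eqref{laws} and \eqref{D}. There is a universal constant $C_*$, and for each $\M$ there is a time $T_\M$, such that every solution with data \eqref{data} satisfies
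\begin{equation}\label{abs}
\begin{gathered}
\rho\le C_*,\qquad |u|\le C_*,\qquad C_*^{-1}\le\theta\le C_*\qquad\text{in }\Omega,\\
\|(u,G,\omega)\|_{H^1}+\|\theta\|_{H^2}\le C_*,\qquad
\int_t^{t+1}\bigl(\|\dot u\|_{H^1}^2+\|\dot\theta\|_{H^1}^2\bigr)ds\le C_*
\end{gathered}
\end{equation}
at all times $t\ge T_\M$.
\end{theorem}

The continuity equation has no smoothing effect, and \eqref{abs} bounds no derivative of $\rho$. The dynamics are nevertheless asymptotically compact.

\begin{theorem}\label{th3}
Assume \eqref{laws} and \eqref{D}. Let $2<p<\infty$ and $\mathcal X=L^p\times W^{1,p}\times W^{1,p}$. There is a nonempty compact set $\mathcal A\subset\mathcal X$ with the following properties.
\begin{itemize}
\item[(i)] For each $\M$, $\operatorname{dist}_{\mathcal X}\bigl((\rho,u,\theta)(t),\mathcal A\bigr)\to0$ as $t\to\infty$, uniformly over all data satisfying \eqref{data}.
\item[(ii)] Every point of $\mathcal A$ lies on a curve in $C(\mathbb R;\mathcal A)$ which solves \eqref{ns} in the sense of distributions, satisfies the boundary conditions, and obeys \eqref{abs} for all $t\in\mathbb R$.
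\end{itemize}
\end{theorem}

\begin{remark}
There is no restriction on $g$, $\theta_B$ or $\ell$, so the results apply arbitrarily far from the conductive regime. We do not treat $\alpha\le1$, $\beta\le1$ or initial vacuum. For $a=0$ the existence of an absorbing set is left open, because the damping $P$ in \eqref{transport} is then of the same order in $\rho$ as the commutator. Densities in $\mathcal A$ are not asserted to be positive or continuous, and the curve in (ii) is not asserted to be unique. The constitutive laws and the dimension in \cite{FS} differ from ours, so neither result contains the other.
\end{remark}

The central idea is taken from \cite{LS1}. Adding $2\na\Delta^{-1}\det\na u$ to the acceleration removes the term in Hoff's estimate \cite{Hoff} in which the bulk viscosity multiplies $\det\na u$. The corrected acceleration and the heat flux can then be estimated together, with an almost linear dependence on $\|\rho\|_\infty$. We also adapt from \cite{LS1} the truncated temperature tests, the use of the mechanical identity and of interpolation in Lemma \ref{lG}, and the logarithmic estimate in Lemma \ref{ltemp}.

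Three further steps are needed for an open system. First, the energy and entropy laws are replaced by dissipative inequalities (Lemmas \ref{lE}--\ref{lmom}). Second, we show that the joint functional loses memory of its initial value within unit time (Lemma \ref{lwin}). This gives $\int_I\|G\|_\infty dt\le CR^{1+\varepsilon}$ on each unit interval $I$, where $R$ bounds the density only on $I$ and on the preceding unit interval. Third, compactness of the density is obtained by comparing neighbouring particles backward in time (Lemma \ref{lcomp}).

\section{Preliminaries}

This section collects the standard tools. Since $\rho_0$ is bounded away from zero, \eqref{ns} couples a transport equation with two uniformly parabolic equations. The usual linearization argument, as in \cite{VZ,CK}, gives the following local result, whose proof we do not repeat.

\begin{lemma}\label{lloc}
Under \eqref{laws} and \eqref{data}, there is a unique strong solution on an interval $[0,T]$, where $T>0$ depends only on $\M$, $q$ and universal quantities.
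\end{lemma}

In the class \eqref{class}, the energy identities for the differentiated equations below are justified by regularization in the usual way.

A vector field $v$ is called \emph{tangent} if $v_2=0$ on $\p\Omega$. We extend $\rho$, $\theta$ and $v_1$ evenly, and $v_2$ oddly, to the torus $\T=(\mathbb R/\ell\mathbb Z)\times(\mathbb R/2\mathbb Z)$. We write $\Delta^{-1}$ for the inverse Laplacian on functions of mean zero on $\T$. Since $\omega=0$ on $\p\Omega$, the momentum equation holds on $\T$ in the form
\begin{equation}\label{mom}
\rho(\dot u+\mathbf g)=\na G+\mu\na^\perp\omega,
\end{equation}
where $\mathbf g$ is the odd extension of $ge_2$. Therefore
\begin{equation}\label{ell}
\|\na G\|_p+\|\na\omega\|_p\le C_p\|\rho(\dot u+\mathbf g)\|_p\qquad(1<p<\infty).
\end{equation}

\begin{lemma}
Let $2\le p<\infty$, $r>1$ and $0<\nu\le\frac12$, and let $\rho\ge0$ have mass $M_0$. Then
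\begin{align}
\|f\|_p&\le C\sqrt p\,\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p},\label{gn}\\
\|f-\bar f\|_\infty&\le C_\nu\|f\|_2^{\nu/2}\|\na f\|_2^{1-3\nu/2}\|\na f\|_4^\nu,\label{gninf}\\
\|f\|_{H^1}&\le C_r\Bigl(\|\rho\|_r\|\na f\|_2+\Bigl|\int\rho f\Bigr|\Bigr).\label{poin}
\end{align}
Every tangent field satisfies $\|\na v\|_p\le C_p(\|\div v\|_p+\|\curl v\|_p)$.
\end{lemma}

\begin{proof}
The first bound is the Gagliardo--Nirenberg inequality. For the second, insert it into $\|f-\bar f\|_\infty\le C\|f-\bar f\|_p^{1-\nu}\|\na f\|_4^\nu$, where $\nu=4/(p+4)$. The third follows from $M_0\bar f=\int\rho f-\int\rho(f-\bar f)$. The last is the Calder\'on--Zygmund estimate on $\T$.
\end{proof}

Put $\{f_1,f_2\}=\p_1f_1\p_2f_2-\p_2f_1\p_1f_2$ and $\mathcal R_{ij}=\Delta^{-1}\p_i\p_j$. The next lemma contains the Jacobian estimate \cite{CLMS}, the commutator estimate \cite{CRW}, and two classical logarithmic bounds \cite{MB}.

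\begin{lemma}
On $\T$, for $1<p<\infty$,
\begin{align}
\Bigl|\int_{\T}f\,\{f_1,f_2\}\Bigr|&\le C\|\na f\|_2\|\na f_1\|_2\|\na f_2\|_2,\label{jac}\\
\|f_1\mathcal R_{ij}f_2-\mathcal R_{ij}(f_1f_2)\|_p&\le C_p\|\na f_1\|_2\|f_2\|_p.\label{com}
\end{align}
If $u\in W^{2,q}(\T)$ and $N_u=1+\|\div u\|_\infty+\|\curl u\|_\infty$, then
\begin{equation}\label{bkm}
\|\na u\|_\infty\le C_qN_u\log(e+\|\na^2u\|_q),\qquad
|u(x)-u(x')|\le CN_u|x-x'|\log\Bigl(e+\frac1{|x-x'|}\Bigr).
\end{equation}
\end{lemma}

Finally, set $\J(u,v)=\{u_1,v_2\}+\{v_1,u_2\}$, so that $\J(u,u)=2\det\na u$. Direct computation gives
\begin{equation}\label{kin}
\begin{gathered}
(D_t+\sigma)\p_if=\p_i(\dot f+\sigma f)-\p_j(f\p_iu_j),\qquad
\p_iu_j\,\p_jv_i=\sigma\div v-\J(u,v),\\
(D_t+\sigma)\{f_1,f_2\}=\{\dot f_1,f_2\}+\{f_1,\dot f_2\}.
\end{gathered}
\end{equation}

\section{A priori estimates}

Let $(\rho,u,\theta)$ be the strong solution on its maximal interval $[0,T^*)$. A \emph{finite-time bound} is a bound on $[0,T_0]\cap[0,T^*)$ by a constant depending only on $T_0$, $\M$, $q$ and universal quantities. The time $T_\M$ may increase from one statement to the next. The assertions made under \eqref{D} are not used for Theorem \ref{th1}, so in proving them we may assume $T^*=\infty$.

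Set
\[
U\triangleq1+\int Q=1+\int(h\sigma^2+\mu\omega^2).
\]
We often use $Q\ge(\mu+\lambda)\sigma^2$ and $\rho\le Ch$. Since $\int\rho u_1=M_1$ and $u_2\in H^1_0$, \eqref{poin} gives
\begin{equation}\label{pu}
\|u\|_{H^1}\le C_r\|\rho\|_r\sqrt U\qquad(r>1).
\end{equation}

\subsection{Low-order estimates}

Let $\theta^*=\max\{1,\max\theta_B\}$ and $s_0=(\alpha-1)/2$. For $0<s\le s_0$ define
\[
\chi_s(\theta)=\bigl(1-(\theta^*/\theta)^s\bigr)_+,\qquad
\mathcal H_s(\theta)=\int_0^\theta\chi_s,\qquad
\vartheta_s=\Bigl(\theta^{\frac{1+\alpha-s}2}-(\theta^*)^{\frac{1+\alpha-s}2}\Bigr)_+\in H^1_0,
\]
and put
\[
E\triangleq1+\int\Bigl(\frac12\rho|u|^2+\frac{a\rho^\gamma}{\gamma-1}+g\rho x_2+\frac{c_v}4\rho\mathcal H_{s_0}(\theta)\Bigr),\qquad
\dd\triangleq U+\|\na\vartheta_{s_0}\|_2^2 .
\]
Since $c\theta-C\le\mathcal H_{s_0}(\theta)\le\theta$, the functional $E$ is comparable to $1+\int(\rho|u|^2+a\rho^\gamma+\rho\theta)$.

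\begin{lemma}\label{lE}
With universal constants,
\begin{equation}\label{E}
E'+c\,\dd\le C,\qquad \|\theta\|_p^2\le C_p\dd\quad(2\le p<\infty).
\end{equation}
If $E\le M$ on an interval $I$ with $|I|\le2$, then for $p\ge2$ and $0<s\le s_0$,
\begin{equation}\label{tail}
\int_I\dd\,dt\le C(M),\qquad \int_I\|\theta\|_p^{1+\alpha-s}dt\le C(M)\frac ps .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_0=\min\{\beta,3/2\}$ and $p_0=2/(\beta_0-1)$. By the inequalities of Young and H\"older and conservation of mass,
\[
\int\rho\theta|\sigma|\le\frac12\int Q+C\int\rho^{2-\beta_0}\theta^2\le\frac12\int Q+C\|\theta\|_{p_0}^2 .
\]
Test the momentum equation by $u$, and the heat equation by $\chi_s(\theta)$, which vanishes on $\p\Omega$. This gives
\begin{align}
\frac d{dt}\int\Bigl(\frac12\rho|u|^2+\frac{a\rho^\gamma}{\gamma-1}+g\rho x_2\Bigr)+\frac12\int Q&\le C\|\theta\|_{p_0}^2,\label{e1}\\
c_v\frac d{dt}\int\rho\mathcal H_s(\theta)+cs\|\na\vartheta_s\|_2^2&\le\frac32\int Q+C\|\theta\|_{p_0}^2,\label{e2}
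\end{align}
with constants independent of $s$. By \eqref{gn} and Poincar\'e's inequality,
\begin{equation}\label{e3}
\|\theta\|_p^{1+\alpha-s}\le C\bigl(1+p\|\na\vartheta_s\|_2^2\bigr).
\end{equation}
Add one quarter of \eqref{e2}, with $s=s_0$, to \eqref{e1}. Since $1+\alpha-s_0>2$, the term $\|\theta\|_{p_0}^2$ can be absorbed by \eqref{e3}. This proves \eqref{E} and the first bound in \eqref{tail}. For the second, integrate \eqref{e2} and use $0\le\mathcal H_s\le\theta$ and \eqref{e3}.
\end{proof}

The dissipation $\dd$ does not control the elastic energy. As in \cite{FP1}, we recover it from a pressure estimate.

\begin{lemma}\label{lEabs}
Under \eqref{D}, $E(t)$ is bounded by a universal constant for $t\ge T_\M$.
\end{lemma}

\begin{proof}
Let $r_0=2M_0/|\Omega|$, $\varpi=\rho/(\rho+r_0)$ and $\varphi=\na\Delta^{-1}(\varpi-\bar\varpi)$. Then $\bar\varpi\le\frac12$, so $\varpi-\bar\varpi\ge\frac14$ where $\rho\ge3r_0$. From $0\le\varpi\le1$ and $\varpi_t+\div(\varpi u)=\varpi^2\sigma$ we get
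\[
\|\varphi\|_\infty+\|\na\varphi\|_p\le C_p,\qquad \|\varphi_t\|_p\le C_p\|u\|_{H^1}\qquad(2\le p<\infty).
\]
The functional $\mathcal I=\int\rho u\cdot\varphi$ satisfies $|\mathcal I|\le CE^{1/2}$ and
\[
\mathcal I'=\int(P-h\sigma)(\varpi-\bar\varpi)+\int\bigl(\rho u\otimes u:\na\varphi+\rho u\cdot\varphi_t-g\rho\varphi_2\bigr).
\]
By interpolation between $L^1$ and $L^\gamma$, there is $r>1$ with $\|\rho\|_r\le CE^{1/6}$. Then \eqref{pu} and \eqref{E} give
\[
\int\rho\bigl(|u|^2(1+|\na\varphi|)+|u||\varphi_t|+\theta+1\bigr)\le C\|\rho\|_r^3\,\dd\le CE^{1/2}\dd .
\]
Since $\beta\le\gamma$, also $\int h|\sigma|\le(\int h)^{1/2}U^{1/2}\le CE^{1/2}\dd$. Hence
\[
\mathcal I'\ge\frac a4\int\rho^\gamma-CE^{1/2}\dd\ge cE-CE^{1/2}\dd .
\]
For a small universal $\eta>0$, the functional $\mathcal L=E^{3/2}-\eta\mathcal I$ is comparable to $E^{3/2}$. By \eqref{E}, it satisfies $\mathcal L'\le CE^{1/2}-c\eta E\le C-c\mathcal L^{2/3}$. The assertion follows.
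\end{proof}

Fix an integer $k\ge2$ such that $\max\{1,\beta/2\}+2/k\le\beta$ and $m\triangleq\beta k+1\ge\max\{8,4\gamma\}$.

\begin{lemma}\label{lmom}
There is a finite-time bound
\begin{equation}\label{H}\tag{H}
E(t)+\|\rho(t)\|_m\le M .
\end{equation}
Under \eqref{D}, \eqref{H} holds with a universal $M$ for $t\ge T_\M$.
\end{lemma}

\begin{proof}
Work on an interval where $E\le M'$, and let the constants depend on $M'$. Following \cite{VK,HL}, put
\begin{gather*}
\Lambda(\rho)=2\mu\log\rho+\rho^\beta/\beta,\qquad \psi=\Delta^{-1}\div(\rho u),\qquad \Gamma=\Delta^{-1}\div(\rho\mathbf g),\\
F=u_i\mathcal R_{ij}(\rho u_j)-\mathcal R_{ij}(\rho u_iu_j).
\end{gather*}
The continuity equation and the divergence of \eqref{mom} give
\begin{equation}\label{transport}
D_t\Lambda(\rho)+P=-G,\qquad D_t\bigl(\Lambda(\rho)+\psi\bigr)+P=F-\Gamma-\overline{\lambda\sigma}+\bar P .
\end{equation}
Let $\phi=(\Lambda(\rho)+\psi)_+$, $z=\rho\phi^{k-1}$, $J=1+\int\rho\phi^k$ and $N=1+\|\rho\|_m$. Sobolev's inequality yields
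\[
\|\psi\|_{2k}\le C\|\sqrt\rho\,u\|_2\|\rho\|_k^{1/2}\le CN^{1/2},\qquad \int\rho|\psi|^k\le CN^{1+k/2}.
\]
We have $\phi\le C\rho^\beta+|\psi|$ everywhere, and $\rho^\beta\le\beta(\phi+|\psi|)$ where $\rho\ge1$. Since $1+k/2<m$, it follows that $cN^m\le J\le CN^m$.

As $km/(m-1)\le k+1$, H\"older's inequality gives
\[
\int z|f|\le J^{1-1/k}\Bigl(\int\rho|f|^k\Bigr)^{1/k}\le CJ^{1-1/k}N^{1/k}\|f\|_{k+1}.
\]
Choose $r>1$ in \eqref{pu} so that $\|\rho\|_r\le CN^{1/k}$. Since $m>k+1$, \eqref{com} gives $\|F\|_{k+1}\le C\dd N^{1+1/k}$. Moreover,
\[
\|\Gamma\|_{k+1}+\|\psi\|_{k+1}+\bar P\le CN,\qquad |\overline{\lambda\sigma}|\le CN^{\beta/2}\dd .
\]
Put $\delta_0=1/k-\beta/m>0$. Multiplying the second equation in \eqref{transport} by $kz$ and using the choice of $k$, we find
\[
J'+ka\int z\rho^\gamma\le C\dd J^{1-1/k}N^\beta\le C\dd J^{1-\delta_0}.
\]
Under \eqref{D} we also have $J=1+\int z\phi\le C\int z\rho^\gamma+CJ^{1-\delta_0}$. Thus
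\begin{equation}\label{Jode}
(J^{\delta_0})'+c_0J^{\delta_0}\le C\dd,
\end{equation}
with $c_0=0$ in general and $c_0>0$ under \eqref{D}.

By \eqref{E}, $E$ has a finite-time bound. Hence so does $J$, by \eqref{tail} and \eqref{Jode}. Under \eqref{D}, restart \eqref{Jode} at the time given by Lemma \ref{lEabs}. From then on its constants and those in \eqref{tail} are universal, and the contribution of the starting value decays exponentially.
\end{proof}

In Lemmas \ref{lstatic}--\ref{lG} we work on an interval on which \eqref{H} holds and $\rho\le R$, where $R\ge e$ is a constant. \emph{Constants may depend on $M$, but not on $R$.} Put
\[
\varepsilon=\tfrac12\min\{1,\beta-1\},\qquad L\triangleq R^{1+\varepsilon},\qquad \delta=\frac{\alpha-1}{8(\alpha+1)} .
\]
The corrected acceleration of \cite{LS1} is the tangent field
\[
w\triangleq\dot u+v,\qquad v\triangleq\na\Delta^{-1}\J(u,u).
\]
By \eqref{kin} and \eqref{jac},
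\begin{equation}\label{w}
\div w=\dot\sigma+\sigma^2,\qquad \curl w=\dot\omega+\sigma\omega,\qquad \|v\|_2\le CU,\qquad \|\na v\|_2\le C\|\na u\|_4^2 .
\end{equation}
Write $K=K(\theta)$, and let $K_B\in C^2(\overline\Omega)$ be the harmonic function equal to $K(\theta_B)$ on $\p\Omega$. Let $\Psi\in H^1_0$ solve $-\Delta\Psi=Q$. Then $\Phi\triangleq K-K_B-\Psi$ belongs to $H^2\cap H^1_0$ and satisfies
\begin{equation}\label{Phi}
\Delta\Phi=c_v\rho\dot\theta+\rho\theta\sigma .
\end{equation}
We use the quantities
\begin{gather*}
A^2=1+\int\rho|\dot u|^2,\qquad E_w=\int\rho|w|^2,\qquad D_w=\int\bigl(h(\div w)^2+\mu(\curl w)^2\bigr),\\
Z=\|\na\Phi\|_2,\qquad B=\int\rho\kappa\dot\theta^2,\qquad H=1+\int\rho\theta K,\\
\Pi=1+\|\theta\|_8,\qquad S=U+\Pi^2,\qquad \Q=|\na u|^2+h\sigma^2 .
\end{gather*}
With $C_1=4\kappa_0^{-1}\sup_{r>0}r/h(r)$ and $C_0=1+(C_1+1)/c_v$, define
\[
X\triangleq RU^2+E_w+C_0Z^2\ge R,\qquad \D\triangleq(D_w+B)/X .
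\]

\begin{lemma}\label{lstatic}
Let $b=2+\log X$ and $b'=b/(b-1)$. Then
\begin{gather}
A+\|K\|_8\le C\sqrt X,\qquad \|P\|_4\le C\Pi\le CX^{\frac14-2\delta},\qquad S\le C\min\{\dd,\sqrt X\},\label{s1}\\
|\bar G|^2+\int\frac{G^2}h\le CS,\qquad \|G\|_2\le CR^{\beta/2}\sqrt S,\qquad \|\na G\|_2+\|\na\omega\|_2\le C\sqrt R\,A,\label{s2}\\
\|\Q\|_2^2+\|P\|_4^4\le CLS(S+A^2)\le CL\dd X,\qquad \|\dot u\|_{H^1}^2\le C(D_w+L\dd X),\label{s3}\\
\|\Q\|_{b'}\le CU,\qquad \|\na\Psi\|_2\le CU\sqrt{\log X},\qquad \|K\|_{H^1}\le C\sqrt{X\log X}.\label{s4}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{w}, $A^2\le1+2E_w+CRU^2$. The elliptic bound $\|\Psi\|_8\le C\|Q\|_1$ gives $\|K\|_8\le C(Z+U)$, and hence $\Pi\le CX^{1/(2+2\alpha)}=CX^{1/4-2\delta}$. Together with \eqref{H} and \eqref{E}, this proves \eqref{s1}. The bounds \eqref{s2} follow from $G=h\sigma-P$, $\int h\le C$ and \eqref{ell}.

Let $\tau=\varepsilon/\beta$ and $p=2(1+\tau)/\tau$. By H\"older's inequality, \eqref{gn} and \eqref{s2},
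\[
\|G^2/h\|_2\le C\|G/\sqrt h\|_2^{1-\tau}\|G\|_p^{1+\tau}
\le CS^{\frac{1-\tau}2}\|G\|_2^\tau\|G\|_{H^1}\le C\sqrt{LS}\,(\sqrt S+A).
\]
Also $\|\omega\|_4^4\le CRUA^2$ and $\|P\|_4^4\le CS^2$. Since $h\sigma^2\le2(G^2+P^2)/h$, the div--curl estimate gives the first part of \eqref{s3}. The second part follows from $\dot u=w-v$, \eqref{w} and \eqref{poin}.

Since $L\le X^2$, we have in particular $\|\Q\|_2\le CX^2$. Therefore $\|\Q\|_{b'}\le\|\Q\|_1^{1-2/b}\|\Q\|_2^{2/b}\le CU$. Finally, \eqref{gn} gives $\|\na\Psi\|_2^2=\int Q\Psi\le CU\sqrt b\,\|\na\Psi\|_2$, which completes \eqref{s4}.
\end{proof}

\begin{lemma}\label{lacc}
We have
\begin{gather}
E_w\le C\sqrt{\dd D_w}+CRU^2,\label{a1}\\
U'+A^2\le C\Pi\sqrt{D_w}+CL\dd U,\label{a2}\\
E_w'+D_w\le C_1B+CL\dd X.\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
Testing \eqref{mom} by the tangent field $\dot u=w-v$ gives
\begin{equation}\label{a4}
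\int\rho|\dot u|^2=-\int\bigl(G\div w+\mu\omega\curl w\bigr)+\int G\J(u,u)-g\int\rho\dot u_2 .
\end{equation}
By \eqref{jac} and \eqref{s2}, the last two terms are at most $C\sqrt R\,AU$ in absolute value. Hence $A^2\le C\sqrt{SD_w}+CRU^2$, and \eqref{a1} follows from \eqref{w}.

Using $\dot h=-\beta\lambda\sigma$ and \eqref{w}, we compute
\[
\frac12U'=\int\bigl(h\sigma\div w+\mu\omega\curl w\bigr)-\frac12\int\bigl((h+\beta\lambda)\sigma^3+\mu\sigma\omega^2\bigr).
\]
Add this to \eqref{a4}. The terms containing $w$ combine to $\int P\div w\le C\Pi\sqrt{D_w}$. By \eqref{s3}, the cubic terms are bounded by $C\sqrt U\|\Q\|_2\le\frac14A^2+CLSU$. This proves \eqref{a2}.

For \eqref{a3} we first estimate $\dot v$. From \eqref{kin} and $\curl v=0$,
\[
\div\dot v=2\J(u,\dot u)-\J(u,v),\qquad \curl\dot v=-\sum_j\{u_j,v_j\},\qquad \int_{\T}\dot v=-\int_{\T}\sigma v .
\]
By \eqref{jac}, the first two expressions are controlled in $\dot H^{-1}(\T)$. Thus
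\[
\|\dot v\|_2\le C\|\na u\|_2\bigl(\|\na\dot u\|_2+\|\na v\|_2\bigr)\le C\sqrt U\bigl(\sqrt{D_w}+\|\Q\|_2\bigr).
\]
Apply $D_t+\sigma$ to \eqref{mom}. The gravity term disappears, because $u_2=0$ on the plates. Test the result by $w$, and use \eqref{kin}, \eqref{w} and
\[
\dot G=h\div w-(h+\beta\lambda)\sigma^2-\rho\dot\theta+(\rho\theta+a\gamma\rho^\gamma)\sigma .
\]
We obtain
\begin{align*}
\frac12E_w'+D_w={}&\int\bigl[\rho\dot\theta+(h+\beta\lambda)\sigma^2-(\rho\theta+a\gamma\rho^\gamma)\sigma\bigr]\div w-\int G\J(u,w)\\
&+\mu\int\omega\bigl(\p_2u\cdot\na w_1-\p_1u\cdot\na w_2\bigr)+\int\rho\dot v\cdot w .
\end{align*}
Here $\int\rho\dot\theta\div w\le\frac18D_w+\frac12C_1B$. By \eqref{jac} and \eqref{s2}, the other terms are bounded by
\[
C\sqrt{D_w}\bigl(\|\Q\|_2+\|P\|_4^2+\sqrt{RU}\,A\bigr)+C\sqrt{RUE_w}\bigl(\sqrt{D_w}+\|\Q\|_2\bigr).
\]
Young's inequality, \eqref{s1} and \eqref{s3} give \eqref{a3}.
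\end{proof}

We turn to the temperature. Subtracting $\Psi$ from $K$ makes the thermal functional a nonnegative square.

\begin{lemma}\label{lheat}
For every $\eta>0$,
\begin{gather}
(Z^2)'+c_vB\le\eta D_w+C_\eta\dd X(L+\log X),\label{h1}\\
Z^2\le C\bigl(\sqrt{BH}+\dd\sqrt X+U^2\log X\bigr).\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
For $f_1,f_2\in H^2\cap H^1_0$ we have $u\cdot\na f_i=0$ on $\p\Omega$. Integration by parts therefore gives
\[
\mathcal T(f_1,f_2)\triangleq\int\bigl(\Delta f_1\,u\cdot\na f_2+\Delta f_2\,u\cdot\na f_1\bigr)=\int\bigl(\sigma\mathbb I_2-2D(u)\bigr)\na f_1\cdot\na f_2 .
\]
Put $\zeta=u\cdot\na K_B$, and multiply \eqref{Phi} by $\kappa\dot\theta=\dot\Phi+\dot\Psi+\zeta$. Since
\[
\int\Delta\Phi\,\Psi_t=-\int\Phi Q_t=-\int\Phi(\dot Q+\sigma Q)+\int\Delta\Psi\,u\cdot\na\Phi,
\]
we arrive at
\begin{equation}\label{h3}
\frac12(Z^2)'+c_vB=\frac12\mathcal T(\Phi,\Phi)+\mathcal T(\Phi,\Psi)-\int\Phi(\dot Q+\sigma Q)+\int\zeta\Delta\Phi-\int\rho\theta\sigma\kappa\dot\theta .
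\end{equation}
Elliptic regularity and \eqref{Phi} yield
\[
\|\na\Phi\|_4^2\le CZ\bigl(\sqrt{RB}+\|P\|_4\|\sigma\|_4\bigr),\qquad \|\na\Psi\|_4^2\le C\|Q\|_{4/3}^2\le CU\|\Q\|_2 .
\]
By \eqref{s3}, the two $\mathcal T$ terms in \eqref{h3} are thus at most $\frac{c_v}6B+CL\dd X$.

Next, $|\dot Q+\sigma Q|\le C\sqrt\Q\,(|\na\dot u|+\sqrt h|\div w|+\Q)$. With $b$ as in Lemma \ref{lstatic}, \eqref{gn} and \eqref{s4} give
\[
\int\Phi^2\Q\le\|\Phi\|_{2b}^2\|\Q\|_{b'}\le CUZ^2\log X .
\]
So the third term in \eqref{h3} is at most $\frac\eta2D_w+C_\eta\dd X(L+\log X)$. By \eqref{Phi} and \eqref{pu}, the fourth is at most $C\sqrt B+C\Pi U\le\frac{c_v}6B+C\dd X$. Since $\theta^2\kappa\le C(1+K^{3/2})$, the last is at most
\[
\frac{c_v}6B+C\int(1+K^{3/2})\Q\le\frac{c_v}6B+CU\bigl(1+\|K\|_{2b}^{3/2}\bigr)\le\frac{c_v}6B+C\dd X .
\]
This proves \eqref{h1}.

For \eqref{h2}, write
\[
Z^2=-\int(K-K_B)(c_v\rho\dot\theta+\rho\theta\sigma)-\int\na\Phi\cdot\na\Psi .
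\]
As $K\le\theta\kappa$, we have $\int\rho(K-K_B)^2/\kappa\le CH$. Now apply \eqref{s1} and \eqref{s4}.
\end{proof}

The next lemma removes the dependence on the initial state. The device of dividing by a power of the functional goes back to \cite{FGT}.

\begin{lemma}\label{lwin}
Let $I=[t_1,t_2]\subset[0,T^*)$ with $|I|\le1$. Suppose that \eqref{H} and $\rho\le R$ hold on $[(t_1-1)_+,t_2]$. Then, for every $n\ge2+1/s_0$,
\begin{equation}\label{win}
\sup_I\log X+\int_I\D\,dt\le CL,\qquad \int_{I\cap\{X\le e^n\}}\sqrt X\,dt\le Cn\sqrt L,\qquad \int_I\sqrt X\,dt\le CL^{3/2}.
\end{equation}
If $t_1\ge1$, then $C$ depends only on $M$ and universal quantities. Otherwise it also depends on $\M$ and $q$.
\end{lemma}

\begin{proof}
By \eqref{a2} and $\Pi^2\le C\dd$, we have $(RU^2)'\le\frac14D_w+CL\dd X$. Add \eqref{a3} and $C_0$ times \eqref{h1}, with $\eta=1/(4C_0)$. The result is
\begin{equation}\label{X1}
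(\log X)'+\tfrac12\D\le C\dd\,(L+\log X).
\end{equation}
On the other hand, \eqref{a1} and \eqref{h2} imply
\begin{equation}\label{X2}
\sqrt X\le C\sqrt{\D(\dd+H)}+C\dd\sqrt{R+\log X}.
\end{equation}

Suppose $t_1\ge1$. Multiply \eqref{X1} by $X^{-1/8}$ and integrate over $[t_1-1,t_1]$. Since $X\ge1$, the endpoint terms are bounded, and \eqref{tail} gives $\int_{t_1-1}^{t_1}\D X^{-1/8}dt\le CL$. Hence there is $t_*\in[t_1-1,t_1]$ at which $\dd\le C$ and $\D\le CLX^{1/8}$. By \eqref{s1}, $H\le1+\|P\|_2\|K\|_2\le CX^{3/4}$. At time $t_*$, \eqref{X2} therefore reads
\[
X^{1/2}\le C\sqrt L\,X^{7/16}+C\sqrt{R+\log X},
\]
so $X(t_*)\le CL^8$. If $t_1<1$, take $t_*=0$, where $X\le CR$ by \eqref{data}. Gr\"onwall's inequality for \eqref{X1} on $[t_*,t_2]$ gives the first bound in \eqref{win}.

At times when $X\le e^n$, \eqref{H} and \eqref{s1} give
\[
\|\rho\theta\|_{n/(n-1)}\le\|\rho\theta\|_1^{1-2/n}\|\rho\theta\|_2^{2/n}\le C,
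\]
while \eqref{gn} and \eqref{s4} give $\|\theta\|_{(1+\alpha)n}\le Ce^n$. At such times,
\[
H\le C(1+\|K\|_n)\le C\bigl(1+\|\theta\|_{(1+\alpha)n}^{1+\alpha-1/n}\bigr).
\]
By \eqref{tail} with $s=1/n$, the integral of $H$ over $I\cap\{X\le e^n\}$ is at most $Cn^2$. Integrating \eqref{X2} gives the second bound in \eqref{win}. The third is the case $n=CL$.
\end{proof}

\begin{lemma}\label{lG}
Under the hypotheses of Lemma \ref{lwin}, and with the same dependence of the constant,
\begin{equation}\label{Gint}
\int_I\|G\|_\infty\,dt\le CR^{1+\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Aint}
\int_IA\,dt\le C\sqrt L\log L .
\end{equation}
Put $X_0=L^{2/\delta}$, $Y=(X_0+X)^{1/2-\delta}$ and $V=U+Y$. By \eqref{X1} and \eqref{win}, $Y'\le CL\dd Y$ on $I$. By \eqref{s1},
\[
\Pi\sqrt{D_w}\le CX^{\frac12-2\delta}\sqrt\D\,X^{\frac14}\le CYL^{-2}\bigl(\D+\sqrt X\bigr).
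\]
Hence \eqref{a2} gives
\[
(\log V)'+\frac{A^2}V\le CL^{-2}\bigl(\D+\sqrt X\bigr)+CL\dd .
\]
Since $0\le\log V\le CL$, we get $\int_IA^2/V\,dt\le CL$. On $I_+=I\cap\{X>X_0\}$ we have $Y\le CL^{-2}\sqrt X$, so $\int_{I_+}V\,dt\le C$. Thus $\int_{I_+}A\,dt\le C\sqrt L$. On $I\setminus I_+$ use $A\le C\sqrt X$ and \eqref{win} with $n=C\log L$. This proves \eqref{Aint}.

Next let $\D_1=\D+L\dd$ and $n=6+L$. By \eqref{s1}, \eqref{s3} and \eqref{gn},
\[
\|\rho\dot u\|_2\le CR\sqrt X,\qquad \|\rho\dot u\|_n\le CR\sqrt{nX\D_1}.
\]
Interpolation, \eqref{ell} and Young's inequality yield
\[
\|\na G\|_4^{4/5}\le CL^{6/5}X^{2/5}\D_1^{\frac n{5(n-2)}}\le CL^{6/5}\Bigl(\D_1+X^{\frac12+\frac1{4n-10}}\Bigr).
\]
By \eqref{win}, $X^{1/(4n-10)}\le C$, and so $\int_I\|\na G\|_4^{4/5}dt\le CL^3$.

Finally, combine \eqref{gninf}, \eqref{s2} and H\"older's inequality in time:
\begin{align*}
\int_I\|G-\bar G\|_\infty dt
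&\le C_\nu R^{\frac12+\frac{\beta\nu}4}\Bigl(\int_I\dd\,dt\Bigr)^{\frac\nu4}\Bigl(\int_IA\,dt\Bigr)^{1-\frac{3\nu}2}\Bigl(\int_I\|\na G\|_4^{4/5}dt\Bigr)^{\frac{5\nu}4}\\
&\le C_\nu R^{1+\frac\varepsilon2+\frac{\beta\nu}4}L^{\frac{15\nu}4}\log L .
\end{align*}
For $\nu$ small, depending only on $\beta$, this is at most $CR^{1+\varepsilon}$. Since $|\bar G|\le C\dd$, \eqref{Gint} follows.
\end{proof}

\begin{proposition}[Density bound]\label{prho}
There is a finite-time bound for $\|\rho\|_\infty$. Under \eqref{D}, $\|\rho(t)\|_\infty$ is bounded by a universal constant for $t\ge T_\M$.
\end{proposition}

\begin{proof}
Let $y(t)=\|\Lambda(\rho(t))_+\|_\infty$, so that $\|\rho\|_\infty^\beta\le C(1+y)$. Put $\iota=(1+\varepsilon)/\beta<1$. Integrate the first equation in \eqref{transport} along particle paths, and apply Lemmas \ref{lmom} and \ref{lG} with $R=e+\sup_{[0,T]}\|\rho\|_\infty$. For $T\le T_0$ and $T<T^*$, this gives $\sup_{[0,T]}y\le C(1+\sup_{[0,T]}y)^\iota$, which is the finite-time bound.

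Under \eqref{D}, $P\ge c_1\Lambda(\rho)_+$ with a universal $c_1>0$. Let $t_0$ be the time from Lemma \ref{lmom}. For $t\ge t_0+2$, apply \eqref{Gint} on $[t-1,t]$ with $R=e+\sup_{[t-2,t]}\|\rho\|_\infty$. We obtain
\[
y(t)\le e^{-c_1}y(t-1)+C\Bigl(1+\sup_{[t-2,t]}y\Bigr)^\iota\le\lambda_0\sup_{[t-2,t]}y+C_2,
\]
where $\lambda_0=(1+e^{-c_1})/2<1$ and $C_2$ is universal. Let $y_j$ be the supremum of $y$ on $[t_0+2j,t_0+2j+2]$. Then $y_{j+1}\le\lambda_0\max\{y_j,y_{j+1}\}+C_2$. By induction,
\[
y_j\le\lambda_0^jy_0+C_2/(1-\lambda_0),
\]
and $y_0$ is controlled by the finite-time bound.
\end{proof}

\subsection{Higher-order estimates}

\begin{lemma}\label{ltemp}
There are finite-time bounds for
\[
\|(G,\omega)\|_{H^1},\qquad \|u\|_{W^{1,p}},\qquad \|\theta\|_{H^2},\qquad \|1/\theta\|_\infty,\qquad \int_I\bigl(\|\dot u\|_{H^1}^2+\|\dot\theta\|_{H^1}^2\bigr)dt,
\]
where $p<\infty$ is fixed and $|I|\le1$. Under \eqref{D}, these quantities have universal bounds after time $T_\M$.
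\end{lemma}

\begin{proof}
In either case $M$ and $R$ are now fixed, and Lemma \ref{lwin} gives $X+\int_I(D_w+B)\,dt\le C$. By Lemma \ref{lstatic}, $\sigma=(G+P)/h$ and elliptic regularity,
\begin{equation}\label{t1}
\|(G,\omega,K)\|_{H^1}+\|u\|_{W^{1,p}}+\int_I\|\dot u\|_{H^1}^2dt\le C_p,\qquad \|K\|_{H^2}\le C(1+\sqrt B).
\end{equation}
Put $\xi=\kappa\dot\theta$. Applying $D_t+\sigma$ to the heat equation and using \eqref{kin}, we get
\[
c_v\rho D_t\dot\theta-\Delta\xi=\div\mathcal C+f,\qquad f=\dot Q+\sigma Q-\rho(\sigma\dot\theta+\theta\dot\sigma),
\]
where $|\mathcal C|\le C|\na u||\na K|$. By \eqref{t1}, $\|\mathcal C\|_2+\|f\|_{4/3}\le C(1+\sqrt B+\|\na\dot u\|_2)$. The function $\zeta=u\cdot\na K_B$ satisfies $\|\zeta\|_{H^1}+\|\sqrt\rho\,\dot\zeta\|_2\le C$. Let $\tilde B=B-2\int\rho\dot\theta\zeta+C'$, with $C'$ so large that $\tilde B\ge e+B/2$. Testing by $\xi-\zeta\in H^1_0$ gives
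\[
c_v\tilde B'+\|\na\xi\|_2^2\le C\bigl(\tilde B+\|\na\dot u\|_2^2\bigr)+c_v\int\rho\kappa'|\dot\theta|^3 .
\]
Since $\kappa'\le C\kappa^2$, H\"older's inequality and \eqref{gn} yield, with $n=6+\log\tilde B$,
\[
c_v\int\rho\kappa'|\dot\theta|^3\le CB^{\frac{n-3}{n-2}}\bigl(\sqrt n\,(1+\|\na\xi\|_2)\bigr)^{\frac n{n-2}}\le\frac12\|\na\xi\|_2^2+C\tilde B^2\log\tilde B .
\]
Thus $(\log\log\tilde B)'\le C(\tilde B+\|\na\dot u\|_2^2)$, and the right-hand side has bounded integral on unit intervals. For the finite-time bound, start from $t=0$, where $B$ is controlled by \eqref{data}. For the universal bound, start from a time in the preceding unit interval at which $B\le C$. In both cases $B+\int_I\|\na\xi\|_2^2dt\le C$. With \eqref{t1}, this bounds $\|\theta\|_{H^2}$ and $\int_I\|\dot\theta\|_{H^1}^2dt$.

It remains to bound $\theta$ from below. We have
\begin{equation}\label{t2}
c_v\rho\dot\theta-\Delta K\ge-\frac{\rho^2\theta^2}{4(\mu+\lambda)}\ge-C\rho\theta^2 .
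\end{equation}
On compact time intervals $\rho$ is bounded below and $K\in W^{2,1}_4$, so the comparison principle applies. It gives $\theta\ge(\M+Ct)^{-1}$.

For the universal bound, let $t_1$ be so large that $\rho$, $u$ and $\theta$ have universal upper bounds after $t_1$. Then \eqref{t2} gives
\[
\mathcal PK\triangleq\frac{c_v\rho}\kappa D_tK-\Delta K+C_3K\ge0
\]
with a universal $C_3$. Let $\underline K=\eta\,(e^{j(t-t_1-x_2)}-1)$. For a large universal $j$,
\[
\mathcal P\underline K\le\eta e^{j(t-t_1-x_2)}(Cj-j^2+C_3)\le0 .
\]
Moreover $\underline K\le0$ at $t=t_1$. If $\eta=e^{-2j}\min K(\theta_B)$, then $\underline K\le K$ on $\p\Omega\times[t_1,t_1+2]$. Hence $K\ge\eta(e^j-1)$ at time $t_1+2$. Since $t_1$ is an arbitrary large time, the proof is complete.
\end{proof}

\begin{lemma}\label{lgrad}
There are finite-time bounds for $\|\rho\|_{W^{1,q}}$, $\|u\|_{H^2}$ and $\|1/\rho\|_\infty$.
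\end{lemma}

\begin{proof}
Put $f=1+\|\dot u\|_{H^1}$, which is square integrable in time, and $Y=e+\|\na\rho\|_q$. By \eqref{ell} and Lemma \ref{ltemp}, $\|(G,\omega)\|_{W^{1,q}}+\|\sigma\|_\infty\le Cf$. The identity
\begin{equation}\label{g1}
h\na\sigma=\na G+\rho\na\theta+\bigl(\theta+a\gamma\rho^{\gamma-1}-\beta\rho^{\beta-1}\sigma\bigr)\na\rho
\end{equation}
gives $\|\na^2u\|_q\le CfY$. Then \eqref{bkm} gives $\|\na u\|_\infty\le Cf^2\log Y$. Differentiating the continuity equation, we find $Y'\le C\|\na u\|_\infty Y+C\|\na\sigma\|_q\le Cf^2Y\log Y$. So $Y$ is bounded, and \eqref{g1} then bounds $\|u\|_{H^2}$. The lower bound for $\rho$ follows from $D_t\log\rho=-\sigma$.
\end{proof}

\section{Asymptotic compactness}

Assume \eqref{D}, and let $C_*$ be the universal constant for \eqref{abs} supplied by Proposition \ref{prho} and Lemma \ref{ltemp}. For $\tau\ge1$, let $\mathcal K_\tau$ be the set of states $(\rho,u,\theta)(t)$ of strong solutions that satisfy \eqref{abs} on $[t-\tau,\infty)$. That a monotone pressure damps density oscillations is well known; see \cite{FP2}. We use this mechanism in a Lagrangian form that accommodates the variable viscosity.

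\begin{lemma}\label{lcomp}
If $W_n\in\mathcal K_{\tau_n}$ and $\tau_n\to\infty$, then $(W_n)$ has a subsequence that converges in $\mathcal X$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. We claim that there are $\tau,r>0$ such that, for every state in $\mathcal K_\tau$, some set $\mathcal N\subset\Omega$ with $|\mathcal N|\le\eta$ satisfies
\begin{equation}\label{claim}
|\rho(t,x)-\rho(t,x')|\le\eta\qquad\text{for }x,x'\notin\mathcal N,\ |x-x'|\le r .
\end{equation}
Let $\Xi(s,x)$ be the position at time $s\in[t-\tau,t]$ of the particle that is at $x$ at time $t$. Put $\varrho(s,x)=\rho(s,\Xi(s,x))$ and $\eta_1=\eta^2/(4|\Omega|)$.

Let $\mathcal N_1$ be the set of $x$ for which $\rho(t,x)\ge\eta$ and $\varrho(s,x)\le\eta_1$ on a set of times of measure at least $\tau/2$. At each time, the particles with density at most $\eta_1$ carry mass at most $\eta_1|\Omega|$. Fubini's theorem gives $\eta|\mathcal N_1|\le2\eta_1|\Omega|$, that is, $|\mathcal N_1|\le\eta/2$.

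Let $\mathcal N_2$ be the set where $\rho(t,x)/\varrho(t-\tau,x)\ge2|\Omega|/\eta$. This ratio is the Jacobian of $\Xi(t-\tau,\cdot)$, so its integral is $|\Omega|$. Hence $|\mathcal N_2|\le\eta/2$. Put $\mathcal N=\mathcal N_1\cup\mathcal N_2$.

Suppose that $x,x'\notin\mathcal N$, $|x-x'|\le r$ and $\rho(t,x)>\rho(t,x')+\eta$. Define
\[
\Upsilon(s)=\Lambda(\varrho(s,x))-\Lambda(\varrho(s,x')).
\]
Then $\Upsilon(t)\ge2\eta_2$, where $\eta_2=\mu\eta/C_*$. Since $\p_\rho P\ge1/C_*$, \eqref{transport} gives, as long as $\Upsilon>0$,
\begin{equation}\label{Ups}
\Upsilon'\le-C_*^{-1}\bigl(\varrho(s,x)-\varrho(s,x')\bigr)+\mathfrak e(s),\qquad
\mathfrak e=C\|(G,\theta)\|_{C^{1/2}}|\Xi(s,x)-\Xi(s,x')|^{1/2}.
\end{equation}
By \eqref{abs} and \eqref{ell}, the integral of $\|(G,\theta)\|_{C^{1/2}}+N_u$ over $[t-\tau,t]$ is at most $C\tau$. The log-Lipschitz bound in \eqref{bkm} therefore provides $r=r(\tau,\eta)>0$ such that $\int_{t-\tau}^t\mathfrak e\,ds\le\eta_2$.

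Integrating \eqref{Ups} backward, we see that $\Upsilon\ge\eta_2$ on $[t-\tau,t]$. Whenever $\varrho(s,x)>\eta_1$, uniform continuity of $\Lambda$ on compact subsets of $(0,\infty)$ then gives $\varrho(s,x)-\varrho(s,x')\ge c(\eta)>0$. Since $x\notin\mathcal N_1$, it follows that
\[
\Upsilon(t-\tau)-\Upsilon(t)\ge\frac{c(\eta)\tau}{2C_*}-\eta_2 .
\]
On the other hand, $\rho(t,x)\ge\eta$ and $x'\notin\mathcal N_2$, so
\[
\Upsilon(t-\tau)-\Upsilon(t)\le\Lambda(C_*)-\Lambda(\eta)+2\mu\log\frac{2|\Omega|}\eta+\frac{C_*^\beta}\beta .
\]
These inequalities are incompatible when $\tau=\tau(\eta)$ is large. This proves \eqref{claim}.

By \eqref{claim}, the bound $\rho\le C_*$ and the Kolmogorov--Riesz theorem, the densities of $W_n$ are precompact in $L^p$. By \eqref{abs}, the temperatures are precompact in $W^{1,p}$, and $u$, $G$, $\omega$ are precompact in $L^p$. Hence so is $\sigma=(G+P)/h$. The div--curl estimate gives precompactness of the velocities in $W^{1,p}$.
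\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose $T^*<\infty$, and take $T_0=T^*$ in Lemmas \ref{ltemp} and \ref{lgrad}. The states at times $t<T^*$ then satisfy \eqref{data} with a common bound. Lemma \ref{lloc} extends the solution beyond $T^*$, a contradiction. Uniqueness follows from the same lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Combine Proposition \ref{prho} and Lemma \ref{ltemp}, using $W^{1,4}\subset L^\infty$ and $H^2\subset L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The sets $\mathcal K_\tau$ are nonempty and decrease with $\tau$. Define
\[
\mathcal A=\bigcap_{\tau\ge1}\overline{\mathcal K_\tau},
\]
with closures taken in $\mathcal X$. By Lemma \ref{lcomp}, $\mathcal A$ is nonempty and compact, and
\[
\sup_{W\in\mathcal K_\tau}\operatorname{dist}_{\mathcal X}(W,\mathcal A)\to0\qquad(\tau\to\infty).
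\]
By Theorem \ref{th2}, the state at time $t\ge T_\M+1$ belongs to $\mathcal K_{t-T_\M}$. This proves (i).

Let $W\in\mathcal A$. After shifting time, there are strong solutions $W_n$ that satisfy \eqref{abs} on $[-n,\infty)$ and $W_n(0)\to W$. By \eqref{abs} and the continuity equation, they are equicontinuous in time with values in $(H^1)^*\times L^2\times L^2$. By Lemma \ref{lcomp}, $(W_n(t_n))$ is precompact in $\mathcal X$ for every bounded sequence $(t_n)$. A subsequence therefore converges in $\mathcal X$, locally uniformly on $\mathbb R$, to a curve in $\mathcal A$ through $W$. Since the densities are bounded and $p>2$, this convergence allows passage to the limit in every term of \eqref{ns}. The bounds \eqref{abs} and the boundary conditions $u_2=0$, $\omega=0$, $\theta=\theta_B$ are preserved under weak limits. This proves (ii).
\end{proof}

\end{document}
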